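\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[The Strict Maximum Principle for General Kernels]{The Strict Maximum Principle for Nonlocal Minimal Surfaces with General Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that two distinct, ordered minimizers of a nonlocal perimeter cannot share a boundary point, even a singular one. This was known for the fractional perimeter. Here the kernel may be any positive, even, measurable function bounded by a multiple of the fractional one, and each set need only minimize from one side. We also treat kernels with variable coefficients. Under a mild regularity assumption, we bound the distance between the two boundaries from below, linearly in the weighted volume enclosed between them.
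\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question. Fix $n\geq 2$, $s\in(0,1)$, and an even measurable kernel $K$ on $\R^n$ with
\begin{equation}\label{eq:K1}
 0<K(z)\leq \Lambda |z|^{-n-s}.
\end{equation}
The interaction of two sets, and the nonlocal perimeter of a set $E$ in $U$, are
\begin{gather*}
 L(A,B)=\int_A\int_B K(x-y)\,dy\,dx,\\
 P(E;U)=L(E\cap U,E^c)+L(E\sm U,U\sm E).
\end{gather*}
Suppose that $E\subset F$ both minimize $P$ in an open set $\Omega$, and that their boundaries meet at a point of $\Omega$. Must $E$ and $F$ coincide?

If the boundaries are smooth near the common point $x$, the answer is immediate. Subtracting the two Euler--Lagrange equations at $x$ gives
\[
 \int_{F\sm E}K(x-y)\,dy=0.
\]
The question is therefore about singular points, where the equations cannot be evaluated. For area minimizing hypersurfaces it was answered by Simon \cite{Si}, using tangent cones and the Harnack inequality of Bombieri and Giusti \cite{BG}; see also Ilmanen \cite{Il}. For the kernel $|z|^{-n-s}$, whose minimizers were introduced by Caffarelli, Roquejoffre, and Savin \cite{CRS}, it was answered by Dipierro, Savin, and Valdinoci \cite{DSV}. They combine a blow-up analysis with the Harnack inequality of Cabr\'e and Cozzi \cite{CC}.

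That route depends on the particular kernel. Blow-ups are known to be cones because of the monotonicity formula of \cite{CRS}, and no such formula is available even for the smooth anisotropic kernels considered in \cite{Lu,CSV}. As far as we know, the question has remained open for all of these. Our first theorem answers it for every kernel satisfying \eqref{eq:K1}. It requires only that $E$ cannot be improved by removing a subset, and that $F$ cannot be improved by adding one. We call such sets inward and outward minimizers; the definitions, which allow a prescribed curvature or ``forcing'' $f$, are in Section 2.

\begin{theorem}\label{thm:smp}
Assume \eqref{eq:K1}. Let $E$ be an inward minimizer and $F$ an outward minimizer in $\Omega$, with the same continuous forcing $f$. If $E\subset F$ and $\p E\cap\p F\cap\Omega\neq\emptyset$, then $|F\sm E|=0$.
\end{theorem}

The proof uses neither blow-ups nor regularity theory. Translate $E$ by a small vector $h$, and consider the part $A=(E+h)\sm F$ which protrudes from $F$. Any piece of $A$ may be taken away from $E+h$ and given to $F$. If $E\neq F$, this exchange gains an amount proportional to the volume of the piece, through its interaction with the gap between the sets. The only loss is the interaction of the piece with the rest of $A$. As $s<1$, the loss is superlinear in the volume when the cut is made along a typical sphere. A De Giorgi iteration then shows that $A$ is empty near the contact point, for every small $h$, and this is absurd.

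The same idea works when translations preserve the kernel only approximately. Replace $K(x-y)$ by a symmetric measurable function $K(x,y)$ with
\begin{equation}\label{eq:K2}
 \Lambda^{-1}|x-y|^{-n-s}\leq K(x,y)\leq\Lambda|x-y|^{-n-s}.
\end{equation}

\begin{theorem}\label{thm:var}
Assume \eqref{eq:K2}, and that for some $\beta\in(s,1]$,
\begin{equation}\label{eq:holder}
 |K(x+h,y+h)-K(x,y)|\leq\Lambda|h|^\beta|x-y|^{-n-s}.
\end{equation}
Let $E$ be an inward minimizer and $F$ an outward minimizer in $\Omega$. If $E\subset F$ and $\p E\cap\p F\cap\Omega\neq\emptyset$, then $|F\sm E|=0$.
\end{theorem}

This includes the perimeter built from the distance and volume of any uniformly elliptic $C^{0,\beta}$ Riemannian metric on $\R^n$.

Our last goal is to say how far apart the boundaries are. We return to translation invariant kernels satisfying \eqref{eq:K2}, and ask in addition that
\begin{equation}\label{eq:K3}
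 \int_{|z|>r}|K(z+h)-K(z)|\,dz\leq\Lambda|h|r^{-1-s}\qquad\text{whenever }|h|\leq r/2.
\end{equation}
An example is $a(z/|z|)|z|^{-n-s}$, where $a$ is an even function of bounded variation on the sphere, lying between two positive constants.

\begin{theorem}\label{thm:harnack}
Let $K$ be translation invariant and satisfy \eqref{eq:K2} and \eqref{eq:K3}. Let $E$ be an inward minimizer and $F$ a minimizer in $B_1$, with $E\subset F$ and $0\in\p F$. Then
\[
 \int_{F\sm E}\frac{dy}{1+|y|^{n+s}}\leq C(n,s,\Lambda)\,d(0,E).
\]
\end{theorem}

This is a weak Harnack inequality for the width of the gap. Parallel half-spaces show that the linear dependence is optimal. Nothing is assumed about flatness or about the singular sets, and to our knowledge the inequality is new for $|z|^{-n-s}$ as well. The closest earlier result is the weak Harnack inequality of \cite{CC}, for linear equations posed on a single surface. By comparing a subgraph with its vertical translates, we also extend the gradient estimate of \cite{CC} to these kernels (Corollary \ref{cor:graph}).

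Some questions are not addressed here. We do not treat pairs of surfaces which are both merely stationary, and we do not know whether $\beta>s$ is necessary in Theorem \ref{thm:var}. Our constants degenerate as $s\to1$, so nothing follows for local surface energies.

The paper is organized as follows. Section 2 fixes notation, and Section 3 contains the estimate on the protruding set and the proof of Theorem \ref{thm:smp}. Section 4 collects density estimates, the first of which is used in Section 5 to prove Theorem \ref{thm:var}. Section 6 gives two lemmas on parallel sets, and Section 7 proves Theorem \ref{thm:harnack}.

Several of our tools come from earlier work. The comparison of a minimizer with its translates, and the interaction gained on passing to unions and intersections, were exploited by Savin and Valdinoci \cite{SV} and by Cinti, Serra, and Valdinoci \cite{CSV}. The argument of Section 6 is a version of the nonlocal calibrations of Cabr\'e \cite{Ca} and Pagliari \cite{Pa}.

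\section{Notation and Preliminaries}

\subsection{Sets and Kernels}

All sets are measurable, and inclusions are understood up to null sets. We write $\spt E$ for the closed set of points $x$ with $|E\cap B_r(x)|>0$ for all $r>0$. We put $\p E=\spt E\cap\spt E^c$, and let $d(x,E)$ be the distance from $x$ to $\spt E$. Distances to boundaries are the usual ones.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,s,\Lambda$. A dilation replaces $K(z)$ by $r^{n+s}K(rz)$. This preserves \eqref{eq:K1}, \eqref{eq:K2}, and \eqref{eq:K3}, and changes only the constant in \eqref{eq:holder}. We will often use that
\begin{equation}\label{eq:ball}
 L(S,B_\tau^c)\leq C\int_S(\tau-|x|)^{-s}\,dx\qquad\text{for }S\subset B_\tau.
\end{equation}

\subsection{Notions of Minimality}

A set $E$ is a \emph{minimizer} in $\Omega$ if, for each open $U\Subset\Omega$, the quantity $P(E;U)$ is finite and is no larger than $P(E';U)$ for any $E'$ which agrees with $E$ outside $U$.

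Given $f\in L^1_{loc}(\Omega)$, we call $E$ an \emph{inward minimizer} in $\Omega$ \emph{with forcing} $f$ if, for every $S\subset E$ with $S\Subset\Omega$, we have $L(S,E^c)<\infty$ and
\begin{equation}\label{eq:inward}
 L(S,E^c)\leq L(S,E\sm S)+\int_S f.
\end{equation}
This says that removing $S$ does not decrease $P(E)-\int_Ef$. We call $F$ an \emph{outward minimizer} with forcing $f$ if $F^c$ is an inward minimizer with forcing $-f$. When no forcing is mentioned, it is zero; these are then the variational sub- and supersolutions of \cite{CRS}. A minimizer is both an inward and an outward minimizer.

\subsection{An Iteration Lemma}

Throughout the paper, $\tau_k=1+2^{-k}$. The next lemma is De Giorgi's iteration, with an additional sum to account for long range interactions.

\begin{lemma}\label{lem:iter}
Given $b\geq2$ and $\alpha>0$, there is a $C_0=C_0(b,\alpha)$ with the following property. If $v_k\geq0$ is a nonincreasing sequence, $\mu\geq C_0v_0^\alpha$, and
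\begin{equation}\label{eq:iter}
 \Big(\mu-\sum_{j=0}^kb^jv_j^\alpha\Big)v_{k+2}\leq b^kv_k^{1+\alpha}\qquad\text{for all }k\geq0,
\end{equation}
then $v_k\to0$.
\end{lemma}

\begin{proof}
By homogeneity we may take $v_0=1$. Define $q\in(0,1)$ by $bq^\alpha=1/2$, and let $C_0=4b+2bq^{-2}$. We claim that $v_k\leq q^{k-1}$, which is clear for $k=0,1$. If it holds up to the index $k+1$, then $b^jv_j^\alpha\leq2b\,2^{-j}$ for $j\leq k$. Hence $(\mu-4b)v_{k+2}\leq2bq^{k-1}$, and so $v_{k+2}\leq q^{k+1}$.
\end{proof}

\section{The Overlap Estimate}

We begin with the exchange described in the introduction. The two sets in the next lemma are not assumed to be ordered, and only the symmetry of the kernel is used.

\begin{lemma}\label{lem:exchange}
Let $E$ be an inward minimizer in $\Omega$ with forcing $f$, and $F$ an outward minimizer in $\Omega$ with forcing $g$. Put $A=E\sm F$. Then for every $S\subset A$ with $S\Subset\Omega$,
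\[
 L(S,F\sm E)\leq L(S,A\sm S)+\frac12\int_S(f-g).
\]
\end{lemma}

\begin{proof}
Adding the two minimality inequalities gives
\[
 L(S,E^c)+L(S,F)\leq L(S,E\sm S)+L(S,F^c\sm S)+\int_S(f-g).
\]
Let $I=L(S,E\cap F)+L(S,E^c\cap F^c)$. The left side equals $I+2L(S,F\sm E)$, so $I$ is finite. The first two terms on the right add up to $I+2L(S,A\sm S)$. Cancel $I$.
\end{proof}

The cost of cutting a set $Z$ along a sphere is superlinear in $|Z|$, on average. Indeed, the radii $\tau$ with $|x|<\tau\leq|y|$ form a set of length at most $|x-y|$, and so
\begin{equation}\label{eq:cut}
 \int_0^\infty L(Z\cap B_\tau,Z\sm B_\tau)\,d\tau\leq\Lambda\int_Z\int_Z|x-y|^{1-n-s}\,dy\,dx\leq C|Z|^{1+\frac{1-s}{n}}.
\end{equation}
In the last step we used that, for given $|Z|$, the inner integral is largest when $Z$ is a ball centered at $x$.

\begin{proposition}\label{prop:overlap}
Let $\mu>0$, and let $A\subset B_2$ satisfy
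\begin{equation}\label{eq:overlap}
 \mu|A\cap B_\tau|\leq L(A\cap B_\tau,A\sm B_\tau)\qquad\text{for all }\tau\in(1,3/2).
\end{equation}
If $|A|^{\frac{1-s}{n}}\leq c\mu$, then $|A\cap B_1|=0$.
\end{proposition}

\begin{proof}
Set $v_k=|A\cap B_{\tau_k}|$, $\alpha=(1-s)/n$, and $b=2^{n+1}$. Take $\tau\in(\tau_{k+2},\tau_{k+1})$. For $j<k$, the shell $B_{\tau_j}\sm B_{\tau_{j+1}}$ is at distance at least $2^{-j-2}$ from $B_\tau$. Writing $Z=A\cap B_{\tau_k}$ and using $v_j\leq Cv_j^\alpha$, we obtain
\[
 \Big(\mu-C\sum_{j=0}^kb^jv_j^\alpha\Big)|A\cap B_\tau|\leq L(Z\cap B_\tau,Z\sm B_\tau).
\]
This remains true with $v_{k+2}$ in place of $|A\cap B_\tau|$, whatever the sign of the bracket. Averaging over $\tau$ and applying \eqref{eq:cut}, we arrive at \eqref{eq:iter} with $\mu/C$ in place of $\mu$. Lemma \ref{lem:iter} gives $v_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smp}]
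After translating and dilating, $0\in\p E\cap\p F$ and $B_4\subset\Omega$. Suppose that $F\sm E$ contains a bounded set $W$ of positive measure. The function $\min\{K,1\}*1_W$ is continuous and positive, so it is at least $4\mu$ on $B_2$, for some $\mu>0$.

Let $A_h=(E+h)\sm F$. Translations are continuous in $L^1_{loc}$, so as $h\to0$ we have $1_{A_h}\to0$ in $L^1_{loc}(\R^n)$ and $|W\cap(E+h)|\to0$. It follows that for all small $h$ and all $x\in B_{3/2}$,
\[
 \int_{F\sm(E+h)}K(x-y)\,dy\geq3\mu,\qquad\int_{A_h\sm B_2}K(x-y)\,dy\leq\mu,
\]
and also $|f(x-h)-f(x)|\leq2\mu$.

The set $E+h$ is an inward minimizer in $B_3$ with forcing $f(\cdot-h)$. Lemma \ref{lem:exchange}, with $S=A_h\cap B_\tau$, now shows that $A_h\cap B_2$ satisfies \eqref{eq:overlap}. Its measure tends to zero with $h$, so there is an $\e\in(0,1)$ such that $|A_h\cap B_1|=0$ whenever $|h|<2\e$. By Fubini's theorem,
\[
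 0=\int_{B_{2\e}}|A_h\cap B_1|\,dh=\int_{B_1\sm F}|E\cap B_{2\e}(x)|\,dx\geq|B_\e\sm F|\,|E\cap B_\e|.
\]
This contradicts $0\in\p E\cap\p F$.
\end{proof}

\section{Density Estimates}

From now on we assume \eqref{eq:K2}. The first lemma is the density estimate of \cite{CRS}, and does not need translation invariance. We recall the argument.

\begin{lemma}\label{lem:density}
Let $E$ be an inward minimizer in $B_{2r}(x)$. Then
\begin{equation}\label{eq:energy}
 L(E\cap B_r(x),E^c)\leq Cr^{-s}|E\cap B_{2r}(x)|.
\end{equation}
If $x\in\spt E$, then also $|E\cap B_{2r}(x)|\geq cr^n$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$, and let $S=E\cap B_\tau$ with $1<\tau<2$. By \eqref{eq:inward},
\[
 L(S,E^c)\leq L(S,S^c)\leq2L(S,E\sm S)\leq2L(S,B_\tau^c).
\]
Using \eqref{eq:ball} and integrating in $\tau$ gives \eqref{eq:energy}.

Next, $L(S,S^c)\geq c|S|^{1-s/n}$, because at least half of any ball of volume $2|S|$ lies outside $S$. With $v_k=|E\cap B_{\tau_k}|$, integrating over $(\tau_{k+1},\tau_k)$ gives $v_{k+1}^{1-s/n}\leq C2^kv_k$. Hence $v_{k+2}\leq C4^kv_k^{1+s/(n-s)}$. If $v_0$ were small, Lemma \ref{lem:iter} would give $|E\cap B_1|=0$, and so $0\notin\spt E$.
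\end{proof}

In Section 7 we will also need to bound the volume of neighborhoods of the boundary. For kernels with two derivatives, this follows from the perimeter estimate of \cite{CSV}. Our kernels are rougher, so we supply a proof.

\begin{lemma}\label{lem:layer}
Let $K$ be translation invariant, and let $E$ be a minimizer in $B_{4r}(x)$. Then for all $t>0$,
\[
 |\{y\in B_r(x):d(y,\p E)\leq t\}|\leq Ctr^{n-1}.
\]
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. For $\kappa\in[0,1]$, consider the statement
\begin{equation}\label{eq:boot}
 |\{y\in B_R:d(y,\p E)\leq t\}|\leq C_R\,t^\kappa\qquad\text{for all }R<4,\ t>0,
\end{equation}
where $C_R$ depends only on $R,n,s,\Lambda$. It is trivial for $\kappa=0$. We show that it implies the same statement for $\kappa'=\min\{1,\kappa+s/4\}$, so that finitely many steps lead to $\kappa=1$.

Fix radii $R<R_1<R_2<R_3<4$, on which the constants may depend, and a Lipschitz function $\zeta$ with $1_{B_R}\leq\zeta\leq1_{B_{R_1}}$. Put
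\[
 g_h=1_{E+h}-1_E,\qquad p(h)=\int\zeta|g_h|.
\]
Let $t=|h|\leq t_0$, where $t_0<1$ is small in terms of the radii, and let $A_\pm=\{g_h=\pm1\}$. These sets lie within distance $t$ of $\p E$, so $|A_\pm\cap B_{R_3}|\leq Ct^\kappa$. Lemma \ref{lem:exchange}, applied to $E+h$ and $E$, gives $L(A_+\cap B_\tau,A_-)\leq L(A_+\cap B_\tau,B_\tau^c)$. Averaging over $\tau\in(R_2,R_3)$ and using \eqref{eq:ball},
\begin{equation}\label{eq:pm}
 L(A_+\cap B_{R_2},A_-)\leq Ct^\kappa.
\end{equation}

Now $g_{2h}(y)=g_h(y)+g_h(y-h)$, and cancellation occurs only on the set $Z=\{y:g_h(y)g_h(y-h)=-1\}$. Therefore
\begin{align*}
 p(2h)&=\int\big(\zeta(y)+\zeta(y+h)\big)|g_h(y)|\,dy-2\int_Z\zeta\\
 &\geq2p(h)-Ct^{1+\kappa}-2|Z\cap B_{R_1}|.
\end{align*}
Consider the cubes $Q$ of a grid of side $t$ for which $|Q\cap Z\cap B_{R_1}|>0$. By \eqref{eq:boot} there are at most $Ct^{\kappa-n}$ of them, and their triples $3Q$ lie in $B_{R_2}$. If $y\in Z$, then one of the points $y,y-h$ is in $A_+$ and the other is in $A_-$. Thus
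\[
 |Z\cap Q|^2\leq4|A_+\cap3Q|\,|A_-\cap3Q|\leq Ct^{n+s}L(A_+\cap3Q,A_-).
\]
The Cauchy--Schwarz inequality and \eqref{eq:pm} give $|Z\cap B_{R_1}|\leq Ct^{\kappa+s/2}$. We have shown that
\[
 \frac{p(h)}{|h|}\leq\frac{p(2h)}{|2h|}+C|h|^{\kappa'-1}|h|^{s/4}\qquad\text{for }0<|h|\leq t_0.
\]
Apply this to $h,2h,4h,\dots$ until the length exceeds $t_0$, at which point the quotient is bounded by $C/t_0$. Since $|2^jh|^{\kappa'-1}\leq|h|^{\kappa'-1}$, summing gives $p(h)\leq C|h|^{\kappa'}$.

Finally, let $y\in B_R$ with $d(y,\p E)\leq t\leq t_0/2$. By Lemma \ref{lem:density}, each of $E$ and $E^c$ occupies a fixed fraction of $B_{2t}(y)$, so $\int_{B_{2t}}|g_h(y)|\,dh\geq ct^n$. Integrating over such $y$ gives \eqref{eq:boot} with exponent $\kappa'$. For $t>t_0/2$ there is nothing to prove.
\end{proof}

\section{Kernels with Variable Coefficients}

Under \eqref{eq:holder}, a translate of an inward minimizer is an inward minimizer with a small, but unbounded, forcing. Averaging over the translations controls this error.

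\begin{proof}[Proof of Theorem \ref{thm:var}]
Suppose that $0\in\p E\cap\p F$, $B_5\subset\Omega$, and $|F\sm E|>0$. In this proof the constants may depend on anything other than $h$ and $t$, and both of these are taken small. Let $A_h=(E+h)\sm F$, and
\[
 V(t,R)=\int_{B_t}|A_h\cap B_R|\,dh=\int_{B_R\sm F}|E\cap B_t(x)|\,dx.
\]
Lemma \ref{lem:density}, applied to $E$ and $F^c$, gives
\begin{equation}\label{eq:Vlower}
 V(t,1)\geq|B_{t/2}\sm F|\,|E\cap B_{t/2}|\geq ct^{2n}.
\end{equation}
We will show that $V(t,1)$ vanishes faster than any power of $t$.

First, we claim that
\begin{equation}\label{eq:besov}
 |A_h\cap B_2|\leq C|h|^s.
\end{equation}
Indeed, if $x\in A_h\cap B_2$ and $|y-x|<|h|$, then one of the pairs $(x-h,y)$ and $(y,x)$ belongs to $(E\cap B_4)\times E^c$. Its entries are within $2|h|$ of each other, so $|h|^n|A_h\cap B_2|\leq C|h|^{n+s}L(E\cap B_4,E^c)$.

Next, let $\phi(x)=1_E(x)\int_{E^c}K(x,y)\,dy$. By \eqref{eq:K2} and \eqref{eq:holder}, translating both arguments of $L$ by $h$ changes it by a factor $1+O(|h|^\beta)$. Hence for $S\subset E+h$ with $S\Subset B_4$,
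\[
 (1-C|h|^\beta)\,L(S,(E+h)^c)\leq L(S,(E+h)\sm S).
\]
It follows that $E+h$ is an inward minimizer in $B_4$ with forcing $C|h|^\beta\phi(\cdot-h)$.

Fix $1\leq R<R'\leq2$, and let $R<\tau<(R+R')/2$. As in the proof of Theorem \ref{thm:smp}, there is a $\mu>0$ such that, for small $h$ and all $x\in B_\tau$,
\[
 \int_{F\sm(E+h)}K(x,y)\,dy\geq2\mu,\qquad\int_{A_h\sm B_{R'}}K(x,y)\,dy\leq\mu.
\]
With $Z=A_h\cap B_{R'}$, Lemma \ref{lem:exchange} gives
\[
 \mu|A_h\cap B_R|\leq L(Z\cap B_\tau,Z\sm B_\tau)+C|h|^\beta\int_Z\phi(x-h)\,dx.
\]
Average over $\tau$, using \eqref{eq:cut} and \eqref{eq:besov}, and then integrate over $h\in B_t$. The result is
\[
 \mu V(t,R)\leq Ct^{\frac{s(1-s)}{n}}V(t,R')+Ct^\beta\int_{B_{R'}\sm F}L(E\cap B_t(x),E^c)\,dx.
\]
By \eqref{eq:energy}, the last term is at most $Ct^{\beta-s}V(2t,R')$. So for all small $t$,
\[
 V(t,R)\leq Ct^\sigma V(2t,R'),\qquad\sigma=\min\Big\{\frac{s(1-s)}{n},\,\beta-s\Big\}>0.
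\]
Choose an integer $N>2n/\sigma$, and use this inequality $N$ times, with the radii $1+i/N$. We obtain $V(t,1)\leq Ct^{N\sigma}$, contradicting \eqref{eq:Vlower} as $t\to0$.
\end{proof}

\section{Parallel Sets}

For the rest of the paper $K$ is translation invariant. A cut along a sphere is too expensive to give a linear estimate. We will instead let the size of the translation vary with the point, by working with the distance function. The first lemma says that the sublevel sets of the distance inherit inward minimality, in a form which can be tested on sets crossing many levels.

\begin{lemma}\label{lem:calib}
Let $a>0$, let $g$ be bounded, and suppose that $E+h$ is an inward minimizer in $\Omega$ with forcing $g$ for every $|h|<a$. Put $u=d(\cdot,E)$. If $S\Subset\Omega$, $S\subset\{u<a\}$, and $L(S,S^c)<\infty$, then
\begin{equation}\label{eq:calib}
 L(S,S^c)\leq2\int_S\int_{S^c\cap\{u\leq u(x)\}}K(x-y)\,dy\,dx+\int_Sg.
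\end{equation}
\end{lemma}

\begin{proof}
Enumerate the rational vectors of $B_a$ as $h_1,h_2,\dots$, and set
\[
 u_N(y)=\min\{|h_i|:i\leq N,\ y\in E+h_i\},
\]
with $\min\emptyset=\infty$. Then $u_N\geq u$ almost everywhere, and we claim that $u_N\searrow u$ almost everywhere on $\{u<a\}$. Otherwise there are $a'<a$ and a bounded set $Z\subset\{u<a'\}$ of positive measure which is disjoint from $E+h_i$ whenever $|h_i|<a'$. By continuity, $|Z\cap(E+h)|=0$ for all $|h|<a'$. Integrating in $h$ gives $\int_Z|E\cap B_{a'}(y)|\,dy=0$, whereas the integrand is positive.

Fix $N$, and relabel $h_1,\dots,h_N$ in order of nondecreasing length. Let $U_i=\bigcup_{j\leq i}(E+h_j)$ and $S_i=(S\cap U_i)\sm U_{i-1}$, with $U_0=\emptyset$. Since $S_i\subset E+h_i\subset U_i$, inward minimality gives
\[
 L(S_i,U_i^c)\leq L(S_i,U_i\sm S_i)+\int_{S_i}g,
\]
with the left side finite. Sum over $i\leq N$. Each term $L(S_i,S_j)$ with $i<j\leq N$ occurs once on each side, and may be canceled. We are left with
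\[
 \sum_iL(S_i,S^c\sm U_i)\leq\sum_iL(S_i,S^c\cap U_i)+\int_{S\cap U_N}g.
\]
For $x\in S_i$ we have $u_N(x)=|h_i|$, and hence $U_i\subset\{u\leq u_N(x)\}$. Adding $\sum_iL(S_i,S^c\cap U_i)$ to both sides, we find
\[
 L(S\cap U_N,S^c)\leq2\int_{S\cap U_N}\int_{S^c\cap\{u\leq u_N(x)\}}K(x-y)\,dy\,dx+\int_{S\cap U_N}g.
\]
The lemma follows by dominated convergence.
\end{proof}

The second lemma is a standard consequence of semiconcavity.

\begin{lemma}\label{lem:slab}
Let $u$ be the distance to a nonempty closed set. If $0<\ell\leq a/2$ and $0<r\leq a/8$, then for every $x$,
\[
 |\{a-\ell\leq u\leq a\}\cap B_r(x)|\leq C(n)\,\ell r^{n-1}.
\]
\end{lemma}

\begin{proof}
If the set is not empty, then $u\geq a/2-3r\geq r$ on $B_{2r}(x)$. In this ball $|\nabla u|=1$ almost everywhere, and $\Delta u\leq n/r$ in the sense of distributions. Let $\zeta$ be a cutoff between $B_r(x)$ and $B_{2r}(x)$, and test the inequality with $\zeta\min\{\ell,(a-u)_+\}$. This gives
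\[
 \int_{\{a-\ell\leq u\leq a\}}\zeta\leq\ell\int\Big(|\nabla\zeta|+\frac nr\zeta\Big)\leq C\ell r^{n-1}.\qedhere
\]
\end{proof}

\section{The Harnack Inequality}

We first prove an estimate at a single scale. It does not assume \eqref{eq:K3}, and the regularity of the kernel enters only through
\[
 \omega(t)=\sup_{|h|\leq t}\int_{|z|>1}|K(z+h)-K(z)|\,dz,
\]
which always tends to zero with $t$.

\begin{proposition}\label{prop:scale}
Assume \eqref{eq:K2}. Let $E$ be an inward minimizer and $F$ a minimizer in $B_8$, with $E\subset F$ and $0\in\p F$. If $d(0,E)<t\leq1/10$, then
\[
 m:=\int_{(F\sm E)\sm B_4}|y|^{-n-s}\,dy\leq C\big(t+\omega(2t)\big).
\]
\end{proposition}

\begin{proof}
We begin by turning the distant parts of the sets into forcing terms. Let $E'=E\cap B_4$, $F'=\spt F\cap\overline B_4$, and $u=d(\cdot,E')$. By Lemma \ref{lem:layer}, $F'$ differs from $F\cap B_4$ by a null set. Its topological boundary $\Gamma$ lies in $(\p F\cap\overline B_4)\cup\p B_4$. Applying Lemma \ref{lem:layer} directly for $r\leq1/2$, and to a finite cover of $\Gamma$ for larger $r$, we have
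\begin{equation}\label{eq:layer}
 |\{d(\cdot,\Gamma)\leq a\}\cap B_r(x)|\leq Car^{n-1}\qquad\text{for all }x\in\R^n,\ r>0,\ a\leq1/2.
\end{equation}
Note that $0<d(\cdot,\Gamma)\leq u$ outside $F'$.

In $B_3$, the set $E'$ is an inward minimizer with forcing
\[
 f_E(x)=2\int_{E\sm B_4}K(x-y)\,dy,
\]
and $F'$ is an outward minimizer with the corresponding forcing $f_F$. For $|h|<2t$, the set $E'+h$ is therefore an inward minimizer in $B_2$ with forcing $f_E+2\omega(2t)$. Moreover, $f_F-f_E\geq2c_1m$ on $B_1$, where $c_1=c_1(n,s,\Lambda)>0$. Set $\mu=c_1m-\omega(2t)$. We must show that $\mu\leq Ct$.

Let $S\subset B_1\sm F'$ have $L(S,S^c)<\infty$, with $u<2t$ on $S$. The outward minimality of $F'$ reads
\[
 2L(S,F')\leq L(S,S^c)-\int_Sf_F.
\]
We use this to bound the part of the double integral in \eqref{eq:calib} where $y\in F'$. Canceling $L(S,S^c)$ gives
\begin{equation}\label{eq:main}
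 \mu|S|\leq\int_S\int_{\{u\leq u(x)\}\sm(S\cup F')}K(x-y)\,dy\,dx.
\end{equation}

Next we choose the sets $S$. Let $\eta(x)=(1-|x|)_+^2$. Define $w=u/(t\eta)$ in $B_1$ and $w=\infty$ elsewhere, and put
\[
 S_\tau=\{w<\tau\}\sm F',\qquad v_k=|S_{\tau_k}|/t.
\]
Then $v_k\leq C$ by \eqref{eq:layer}. We claim that \eqref{eq:main} applies to $S_\tau$ for almost every $\tau\in(1,2)$. We know that $L(S_\tau,F')<\infty$. The function $u-\tau t\eta$ is $2$-Lipschitz, so $w(x)<\tau\leq w(y)$ implies $\tau-w(x)\leq2|x-y|/(t\eta(x))$. Hence
\[
 \int_1^2L(S_\tau,\{w\geq\tau\})\,d\tau\leq C\int_{S_2}(t\eta)^{-s}\leq C\int_{S_2}u^{-s},
\]
which is finite by \eqref{eq:layer}. This proves the claim.

Fix $\tau\in(\tau_{k+2},\tau_{k+1})$ and $x\in S_\tau$. Write $\rho=1-|x|$ and $a=u(x)$, so that $0<a\leq2t\rho^2$. The inner integral in \eqref{eq:main} is taken over
\[
 Y=\{y\notin F':\tau t\eta(y)\leq u(y)\leq a\}.
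\]
Suppose that $y\in Y$, $|x-y|\leq r$, and $\delta:=2r/\rho\leq1/2$. Then $\eta(y)\geq(1-\delta)\rho^2$, and so
\[
 (1-\delta)\tau t\rho^2\leq u(y)\leq a<\tau t\rho^2.
\]
From this we read off three facts:
\begin{equation}\label{eq:three}
 (1-\delta)a\leq u(y)\leq a,\qquad w(x)<\tau\leq w(x)+2\delta,\qquad w(y)<\tau+4\delta.
\end{equation}

We first estimate the contribution of points $y$ near $x$. For $\delta\leq1/2$,
\begin{equation}\label{eq:thin}
 |\{y\in B_r(x)\sm F':(1-\delta)a\leq u(y)\leq a\}|\leq C\delta ar^{n-1}.
\end{equation}
If $r\leq a/8$, this is Lemma \ref{lem:slab}. Otherwise, \eqref{eq:layer} shows that a maximal $a/8$-separated subset of this set has at most $C(r/a)^{n-1}$ points, and we apply Lemma \ref{lem:slab} around each of them.

Let $\theta\in(0,1/4]$, and let $N(\tau)$ be the part of the right side of \eqref{eq:main} where $|x-y|<\theta\rho$. Split this into the regions $r/2\leq|x-y|<r$, for $r=2^{-i}\theta\rho$. By \eqref{eq:three} and \eqref{eq:thin}, for fixed $x$ and $r$ the contributing points $y$ have measure at most $C\delta ar^{n-1}$, and the contributing levels $\tau$ have measure at most $2\delta$. Thus
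\begin{equation}\label{eq:near}
 \int_{\tau_{k+2}}^{\tau_{k+1}}N(\tau)\,d\tau\leq C\int_{S_{\tau_k}}\frac{a}{\rho^2}\sum_{i\geq0}(2^{-i}\theta\rho)^{1-s}\,dx\leq Ct\theta^{1-s}|S_{\tau_k}|.
\end{equation}

We turn to the remaining points. For any $\vartheta\in(0,1]$, summing \eqref{eq:layer} over dyadic shells gives
\begin{equation}\label{eq:far1}
 \int_{Y\sm B_{\vartheta\rho}(x)}K(x-y)\,dy\leq Ca(\vartheta\rho)^{-1-s}\leq Ct\vartheta^{-n-s}\rho^{1-s}.
\end{equation}
The part of this integral over $S_{\tau_j}$ is also at most $Ct\vartheta^{-n-s}\rho^{-n-s}v_j$. Let $\gamma=(1-s)/(n+1)$. The geometric mean of the two bounds, with weights $1-\gamma$ and $\gamma$, does not involve $\rho$:
\begin{equation}\label{eq:far2}
 \int_{(Y\cap S_{\tau_j})\sm B_{\vartheta\rho}(x)}K(x-y)\,dy\leq Ct\vartheta^{-n-s}v_j^\gamma.
\end{equation}
On $Y\cap S_{\tau_k}$ we use \eqref{eq:far2} with $\vartheta=\theta$. If $y\in(Y\cap S_{\tau_j})\sm S_{\tau_{j+1}}$ with $j<k$, then $w(y)\geq\tau+2^{-j-2}$. The last fact in \eqref{eq:three} then forces $|x-y|\geq2^{-j-5}\rho$, so we may use \eqref{eq:far2} with $\vartheta=2^{-j-5}$. Likewise, points of $Y\sm S_2$ satisfy $|x-y|\geq\rho/16$, and are covered by \eqref{eq:far1}. Altogether, for almost every $\tau\in(\tau_{k+2},\tau_{k+1})$,
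\[
 \Big(\mu-Ct-Ct\sum_{j<k}2^{j(n+s)}v_j^\gamma\Big)|S_\tau|\leq N(\tau)+Ct\theta^{-n-s}v_k^\gamma|S_{\tau_k}|.
\]

Since $w(0)<1$ and $0\in\p F$, we have $v_k\geq|S_1|/t>0$ for all $k$. Choose $\theta=cv_k^{\gamma/(n+1)}$, with $c$ small enough that $\theta\leq1/4$. Then $\theta^{1-s}$ and $\theta^{-n-s}v_k^\gamma$ are both bounded by $Cv_k^\alpha$, where $\alpha=\gamma^2$. Averaging over $\tau$ and using \eqref{eq:near}, we obtain, with $b=2^{n+1}$,
\[
 \Big(\frac{\mu}{Ct}-1-\sum_{j=0}^kb^jv_j^\alpha\Big)v_{k+2}\leq b^kv_k^{1+\alpha}.
\]
As $v_k$ does not tend to zero, Lemma \ref{lem:iter} shows that $\mu/(Ct)-1\leq C_0v_0^\alpha\leq C$. This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $d=d(0,E)$. We claim that for every $r\leq1/8$,
\begin{equation}\label{eq:scales}
 r^s\int_{(F\sm E)\sm B_{4r}}|y|^{-n-s}\,dy\leq C\frac dr.
\end{equation}
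If $r\leq10d$ this is trivial, because the left side is bounded. If $r>10d$, apply Proposition \ref{prop:scale} to $E/r$ and $F/r$. By \eqref{eq:K3} the dilated kernel has $\omega(2t)\leq2\Lambda t$, and we let $t$ decrease to $d/r$.

The choice $r=1/8$ controls the part of $F\sm E$ outside $B_{1/2}$. Also, \eqref{eq:scales} gives $|(F\sm E)\cap(B_{8r}\sm B_{4r})|\leq Cdr^{n-1}$. Summing over dyadic values of $r$, we conclude that $|(F\sm E)\cap B_{1/2}|\leq Cd$.
\end{proof}

We finish with the application to graphs. For $K=|z|^{-n-s}$, the following is the gradient estimate of \cite{CC}.

\begin{corollary}\label{cor:graph}
Assume \eqref{eq:K2} and \eqref{eq:K3}, and write $B_r'$ for balls in $\R^{n-1}$. Suppose that $E=\{x_n<g(x')\}$ is a minimizer in $B_2'\times\R$, and that $g$ has finite oscillation $M$ on $B_2'$. Then $g$ agrees almost everywhere on $B_1'$ with a Lipschitz function, and
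\[
 \|\nabla g\|_{L^\infty(B_1')}\leq C(1+M)^{n+s}.
\]
\end{corollary}

\begin{proof}
Every vertical line over $B_1'$ meets $\p E$. Let $x,y\in\p E$ lie over $B_1'$, with $\ell=y_n-x_n>0$; necessarily $\ell\leq M$. The set $F=E+\ell e_n$ is a minimizer in the same cylinder, contains $E$, and has $z=x+\ell e_n$ in its boundary. The part of $F\sm E$ over $B_2'$ has measure $\ell|B_2'|$, and lies within distance $3+2M$ of $z$. Theorem \ref{thm:harnack}, applied in $B_1(z)$, gives
\[
 \frac{\ell}{(1+M)^{n+s}}\leq C\,d(z,E)\leq C|z-y|=C|x'-y'|.
\]
Hence $\p E$ is a Lipschitz graph over $B_1'$ with the stated constant, and $E$ is its subgraph there up to a null set.
\end{proof}

\end{document}
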